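\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Join-the-Shortest Queue Diffusion in the Halfin--Whitt Regime:\\ Exact Joint Tails and Limit Laws of Extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Halfin--Whitt regime with spare capacity $\beta>0$, the Join-the-Shortest Queue policy is described by a degenerate reflected diffusion $(Q_1,Q_2)$, in which $-Q_1$ counts idle servers and $Q_2$ counts waiting tasks. Banerjee and Mukherjee bounded its stationary tails and its extrema, with constants in the exponents that do not match.

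We find an asymptotic equivalent for the joint stationary tail along every path to infinity. In particular, the probability that $Q_1<-x$ is asymptotic to a constant times $(\log x)^{-\alpha}\bPhi(x-\beta)$, where $\bPhi$ is the standard normal tail and $\alpha\in(0,1)$ solves an explicit equation. We also determine this probability up to absolute constants for all $x>0$ and all $\beta>0$. The running extrema of the two coordinates have independent Gumbel limits and obey exact integral tests. The proofs rest on a Volterra equation with an explicit positive kernel, which also gives the whole stationary law as a limit of explicit integrals.
\end{abstract}

\section{Introduction}
Fix $\beta>0$, and let $(Q_1,Q_2)$ be the Markov process on $(-\infty,0]\times(0,\infty)$ that solves
\begin{equation}\label{eq:sde}
\begin{split}
Q_1(t)&=Q_1(0)+\sqrt2W(t)-\beta t+\int_0^t\big(Q_2(s)-Q_1(s)\big)\dif s-L(t),\\
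Q_2(t)&=Q_2(0)+L(t)-\int_0^tQ_2(s)\dif s .
\end{split}
\end{equation}
Here $W$ is a standard Brownian motion, and the nondecreasing process $L$ starts at zero and grows only when $Q_1=0$. We determine the exact tail behavior of the stationary distribution $\pi$ of this process, and the limit laws of its extrema.

The process comes from load balancing. Let tasks arrive at rate $N-\beta\sqrt N$ to $N$ parallel exponential servers of unit rate, which is the scaling of Halfin and Whitt~\cite{HW}, and let each task join a shortest queue (JSQ). Eschenfeldt and Gamarnik~\cite{EG} proved that the numbers of idle servers and of servers with at least two tasks, divided by $\sqrt N$, converge to $(-Q_1,Q_2)$ on bounded time intervals. Braverman~\cite{Br} proved exponential ergodicity of~\eqref{eq:sde} and convergence of the stationary laws. Other policies that give priority to idle servers have the same limit, both on bounded intervals~\cite{MBLW} and in steady state~\cite{You}.

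The tails of $\pi$ were first studied by Banerjee and Mukherjee. Using a regenerative decomposition, they showed in \cite[Theorem 2.1]{BM19} that for large $x$ and $y$,
\begin{equation}\label{eq:BM}
\begin{split}
C^l(\beta)\e^{-C_1x^2}&\le\pi(Q_1<-x)\le C^u(\beta)\e^{-C_2x^2},\\
D^l(\beta)\e^{-D_1\beta y}&\le\pi(Q_2>y)\le D^u(\beta)\e^{-D_2\beta y},
\end{split}
\end{equation}
with positive constants and with $C_1>C_2$, $D_1>D_2$. Their Theorem~2.2 places $\liminf Q_1(t)/\sqrt{\log t}$ in $[-2\sqrt2,-1]$, and $\limsup Q_2(t)/\log t$ between $1/\beta$ and a larger multiple of $1/\beta$. The sequel~\cite{BM20} treats large and small $\beta$, and includes an upper bound on the tail of $Q_1$ for small $\beta$.

The closest recent work is that of Pang and You~\cite{PY}, who replace $W$ by a one-sided stable process of index $p\in(1,2)$. They construct the invariant law from the noise and recover its Laplace transform from the queue marginal. They show that the queue has an exponential tail with prefactor $y^{p/2}$, and that idleness has the power tail of the unreflected process. The Brownian case is not covered, although putting $p=2$ in their queue formula predicts the right answer for the marginal of $Q_2$.

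For us that marginal is an intermediate step. Our main concern is the tail of $Q_1$ and the joint tail. Here the Brownian model differs from the stable one, because idleness does \emph{not} inherit the tail of the unreflected process. Its tail is smaller by a fractional power of $\log x$, and the power depends on $\beta$.

Our starting point is that $Q_2$ decays deterministically off the boundary, so that $-\log Q_2$ can serve as a time variable. The stationary equation then becomes a heat equation outside a curved boundary. Reducing such problems to Volterra equations is classical in first-passage theory~\cite{BNR,Pe}. We apply this reduction to the stationary law integrated once in its first coordinate. The resulting kernel is positive, so it can be estimated without tracking cancellations. For the extrema we combine the tails with the cycles of~\cite{BM19}, following the method of cycle maxima~\cite{As,Mo,Ro}.

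Section~\ref{sec:main} contains the results. Section~\ref{sec:int} derives the integral equation. Sections~\ref{sec:dens}, \ref{sec:ker} and~\ref{sec:cyc} analyze its solution, its kernel and the cycle maxima. Section~\ref{sec:proofs} assembles the proofs, and Appendix~\ref{app} supplies an estimate that is uniform in $\beta$.

\section{Main results}\label{sec:main}
Let $\varphi$ be the standard normal density and $\bPhi(x)=\int_x^\infty\varphi$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants. Constants $C_\beta$ may depend on $\beta$, and the symbols $\sim$, $O$, $o$ refer to a fixed $\beta$.

Define $\alpha=\alpha(\beta)\in(0,1)$ by
\begin{equation}\label{eq:alpha}
\int_{-\beta}^{\beta}\Big(\frac{\beta^2+t^2}{\beta^2-t^2}\Big)^{\alpha}\varphi(t)\dif t=1 .
\end{equation}
The left side is jointly continuous in $(\alpha,\beta)$. As $\alpha$ runs over $[0,1)$, it increases strictly from a value below $1$ to infinity. So $\alpha(\beta)$ is well defined and continuous.

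\begin{theorem}\label{th:tail}
\begin{enumerate}[{\normalfont(i)}]
\item For every $\beta>0$, with the positive constants $A_1,A_2$ given in~\eqref{eq:A}, as $x,y\to\infty$,
\[
\pi(Q_1<-x)\sim A_1\,\frac{\bPhi(x-\beta)}{(\log x)^{\alpha}},\qquad
\pi(Q_2>y)\sim A_2\,y\,\e^{-\beta y}.
\]
\item With absolute constants, for all $\beta>0$ and all $x>0$,
\[
\pi(Q_1<-x)\asymp\min\Big\{1,\ \beta+\frac\beta x\Big\}^2\,\frac{\bPhi(x-\beta)}{(\log(\e+x))^{\alpha}} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the M/M/$N$ limit, the tail of the number of idle servers is a constant times $\bPhi(x-\beta)$ \cite{HW}. The extra factor under JSQ has the following informal explanation. A trip of $Q_1$ to $-x$ lasts for a time of about $\log x$, during which $Q_2$ pushes it back. The push is harmless only if $Q_2=O(1/\log x)$ at the start, and this has probability of order $(\log x)^{-\alpha}$.
\end{remark}

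The constants come from a formula for $\pi$. For $x\in\R$, $y\ge0$ and $u>0$, put $\sigma_u=\sqrt{1-\e^{-2u}}$ and
\begin{equation}\label{eq:kernel}
\begin{gathered}
D_u(x,y)=x+yu-\beta(1-\e^{-u}),\qquad k_u(x,y)=\frac1{\sigma_u}\varphi\Big(\frac{D_u}{\sigma_u}\Big),\\
R_u(x,y)=\beta+\frac{\e^{-u}D_u}{\sigma_u^2}=\frac{x+yu+\beta(\e^u-1)}{2\sinh u},\qquad H_u=R_uk_u .
\end{gathered}
\end{equation}
Note that $H_u>0$ when $x\ge0$. Define the operator
\[
\cK g(y)=2\int_0^\infty H_u(0,y)\,g(y\e^u)\dif u .
\]

\begin{theorem}\label{th:law}
Let $f_0(y)=y\e^{-\beta y}$. The limit $1/\kappa_\infty:=\lim_n\int_0^\infty\cK^nf_0(y)\dif y$ exists in $(0,\infty)$, and the stationary density of $Q_2$ is
\[
f=\kappa_\infty\lim_{n\to\infty}\cK^nf_0\qquad\text{(pointwise and in $L^1$).}
\]
For every $x>0$,
\begin{equation}\label{eq:G}
\pi(Q_1<-x,\ Q_2\in\mathrm{d}y)=G(x,y)\dif y,\qquad G(x,y):=\int_0^\infty H_u(x,y)f(y\e^u)\dif u .
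\end{equation}
Moreover, $\ell(y):=y^{1-\alpha}f(y)$ extends to a bounded, continuous, strictly positive function on $[0,\infty)$.
\end{theorem}

In terms of these objects, define for $a\ge0$ the positive continuous function
\[
\Lambda(a)=\int_0^\infty\ell(a/r)\,r^{a-\alpha}(\beta+r)\e^{-\beta r-r^2/2}\dif r ,
\]
and set
\begin{equation}\label{eq:A}
A_1=\Gamma(\alpha)\Lambda(0),\qquad A_2=\kappa_\infty/\beta .
\end{equation}

We turn to the joint tail $T(x,y)=\pi(Q_1<-x,\ Q_2>y)$. For $x\ge0$ and $y>0$, let $u=u(x,y)\ge0$ be the unique solution of
\begin{equation}\label{eq:saddle}
x=\beta(1-\e^{-u})+y(\e^{2u}-1-u),
\end{equation}
and put
\[
z=y\e^{u},\qquad I(x,y)=\beta z+\tfrac12z^2(\e^{2u}-1).
\]
Write $\Gamma(\alpha,t)=\int_t^\infty s^{\alpha-1}\e^{-s}\dif s$.

\begin{theorem}\label{th:joint}
Fix $\beta>0$.
\begin{enumerate}[{\normalfont(i)}]
\item As $(1+x)y\to\infty$, uniformly over $x\ge0$ and $y>0$,
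\[
T(x,y)\sim\frac{\kappa_\infty\,y}{(\beta+zu)\sqrt{2-\e^{-2u}}}\;\e^{-I(x,y)} .
\]
\item For every $A<\infty$, as $x\to\infty$, uniformly over $0\le y\le A/x$,
\[
T(x,y)\sim\Lambda(xy)\,\Gamma(\alpha,\,xy\log x)\,\frac{\bPhi(x-\beta)}{(\log x)^\alpha}.
\]
\end{enumerate}
\end{theorem}
Every sequence with $x+y\to\infty$ has a subsequence to which one of the two parts applies.

\begin{remark}
By part~(ii), conditionally on $Q_1<-x$, the pair $\big(x(|Q_1|-x),\,(x\log x)Q_2\big)$ converges in law to independent $\mathrm{Exp}(1)$ and $\mathrm{Gamma}(\alpha,1)$ variables. By part~(i), conditionally on $Q_2>y$, the pair $\big(y|Q_1|,\,\beta(Q_2-y)\big)$ converges to independent $\mathrm{Exp}(1)$ variables. Hence the scaled total number of tasks $Q_1+Q_2$ has lower and upper tails equivalent to the two expressions in Theorem~\ref{th:tail}(i).
\end{remark}

The last theorem describes the extrema. Put $a_t=\sqrt{2\log t}$.

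\begin{theorem}\label{th:ext}
Fix $\beta>0$ and any initial state.
\begin{enumerate}[{\normalfont(i)}]
\item As $t\to\infty$, the variables
\[
a_t\Big(-\inf_{s\le t}Q_1(s)-\beta-a_t\Big)-\log\frac{A_1a_t}{\sqrt{2\pi}\,(\log a_t)^\alpha}
\quad\text{and}\quad
\beta\sup_{s\le t}Q_2(s)-\log(\kappa_\infty t\log t)
\]
converge jointly in law to independent standard Gumbel variables.
\item Let $\psi$ be nondecreasing with $\psi(t)\to\infty$. The probability that $Q_1(t)\le-\psi(t)$ for arbitrarily large $t$ is $0$ or $1$ according as
\[
\int^\infty\frac{\psi(t)}{(\log\psi(t))^{\alpha}}\,\e^{-(\psi(t)-\beta)^2/2}\dif t
\]
converges or diverges. The same holds for $Q_2(t)\ge\psi(t)$ with the integral $\int^\infty\psi(t)\e^{-\beta\psi(t)}\dif t$. In particular, almost surely,
\[
\liminf_{t\to\infty}\frac{Q_1(t)}{\sqrt{\log t}}=-\sqrt2,\qquad\limsup_{t\to\infty}\frac{Q_2(t)}{\log t}=\frac1\beta .
\]
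\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{th:law} determines $A_1$ and $A_2$ through limits of explicit integrals. We do not have a closed form for them in terms of classical special functions.
\end{remark}

\section{Integral equation view of the steady state}\label{sec:int}
From now on $X(t)=-Q_1(t)$ and $Y(t)=Q_2(t)$, so that
\[
\mathrm{d}X=-\sqrt2\dif W+(\beta-X-Y)\dif t+\mathrm{d}L,\qquad \mathrm{d}Y=-Y\dif t+\mathrm{d}L .
\]
Away from the boundary the generator is $\cA F=F_{xx}+(\beta-x-y)F_x-yF_y$. In probabilities and expectations with no time argument, $(X,Y)$ has the stationary law. By~\eqref{eq:BM}, all its moments are finite and $Y$ is unbounded. Since $X(\cdot)$ has quadratic variation $2t$, the occupation time formula gives $\prob(X=0)=0$.

\begin{lemma}\label{lem:bar}
Let $F$ be smooth on $[0,\infty)^2$, and let $F$ and its derivatives have polynomial growth. Then
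\begin{equation}\label{eq:bar}
\E\int_0^X(F-\cA F)(x,Y)\dif x=\E\big[F_x(0,Y)+\beta F(0,Y)\big].
\end{equation}
\end{lemma}
\begin{proof}
For the stationary process let $\nu(\cdot)=\E\int_0^1\ind{Y(t)\in\,\cdot\,}\dif L(t)$. This measure has mass $\E Y$. It\^o's formula for functions of $Y(t)$ alone shows that $\nu(\mathrm{d}y)=y\,\prob(Y\in\mathrm{d}y)$ (cf.~\cite{BM20,PY}). Now apply It\^o's formula to $\Psi(x,y)=\int_0^xF(s,y)\dif s$. As $(\Psi_x+\Psi_y)(0,y)=F(0,y)$, we obtain
\[
\E\,\cA\Psi(X,Y)+\E[YF(0,Y)]=0 .
\]
Integration by parts gives $\cA\Psi(x,y)=\int_0^x(\cA F-F)(s,y)\dif s+F_x(0,y)+(\beta-y)F(0,y)$, and \eqref{eq:bar} follows.
\end{proof}

\begin{proposition}\label{prop:volterra}
The variable $Y$ has a positive continuous density $f$ on $(0,\infty)$, which satisfies $f=\cK f$ and $yf(y)\le C_\beta(1+y)^2$. Formula~\eqref{eq:G} holds. For bounded measurable $\chi$, the function $y\mapsto\int_0^\infty\chi(x)G(x,y)\dif x$ is continuous. Finally,
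\begin{equation}\label{eq:m}
m(y):=\int_0^\infty G(x,y)\dif x=\beta\int_y^\infty\frac{f(s)}s\dif s .
\end{equation}
\end{proposition}
\begin{proof}
The unreflected process with generator $\cA$, started at $(x,s)$, is distributed at time $u$ as
\[
\big(x\e^{-u}+\beta(1-\e^{-u})-su\e^{-u}+\sigma_uZ,\ s\e^{-u}\big),\qquad Z\text{ standard normal}.
\]
Let $P_u$ be its semigroup. If $g$ and all its derivatives are bounded on $\R\times[0,\infty)$, the same is true of $F=\int_0^\infty\e^{-u}P_ug\dif u$, and $F-\cA F=g$. Since
\begin{equation}\label{eq:Hk}
H_u=\beta k_u-\e^{-u}\partial_xk_u,
\end{equation}
identity~\eqref{eq:bar} for this $F$ reads
\begin{equation}\label{eq:res}
\E\int_0^Xg(x,Y)\dif x=\int_0^\infty\e^{-u}\,\E\int_\R H_u(x,Y\e^{-u})\,g(x,Y\e^{-u})\dif x\dif u .
\end{equation}
The integral converges absolutely, because $\int_\R|H_u|\dif x\le\beta+1/\sigma_u$.

Take $g(x,y)=\varepsilon^{-1}\varphi(x/\varepsilon)\psi(y)$ with $\psi\in C_c^\infty(0,\infty)$, and let $\varepsilon\downarrow0$. The left side tends to $\frac12\E\psi(Y)$. On the right side, the integral of $H_u(\cdot,y)$ against the Gaussian equals $(\beta+\e^{-u}D_u/\sigma_u^2)k_u$ at $x=0$, with $\sigma_u^2$ replaced by $\sigma_u^2+\varepsilon^2$. This is bounded in absolute value by $(2\beta+y)/\sigma_u$. By dominated convergence and the substitution $y=Y\e^{-u}$, the variable $Y$ has the density
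\[
f(y):=2\,\E\big[Y^{-1}H_{\log(Y/y)}(0,y);\,Y>y\big]>0 .
\]
This formula says that $f=\cK f$ at every point.

Next, $2H_u(0,y)\le(2\beta+y)/\sigma_u$ and $\int_0^\infty f(y\e^u)\dif u\le1/y$. Hence
\[
f(y)\le C_\beta(1+y)\Big(\frac1y+\int_0^1u^{-1/2}f(y\e^u)\dif u\Big).
\]
Substitute this inequality into itself. The convolution of $u^{-1/2}$ with itself is constant, so $f(y)\le C_\beta(1+y)^2/y$. Consequently the part $u\le\delta$ of the integral $\cK f(y)$ is $O(\sqrt\delta)$, locally uniformly in $y$. The remaining part is continuous in $y$, as the substitution $s=y\e^u$ shows. Thus $f$ is continuous. The same argument applies to $\int\chi G\dif x$.

For $g(x,y)=\chi(x)\psi(y)$ with $\chi,\psi\in C_c^\infty(0,\infty)$, identity~\eqref{eq:res} gives $\E[\psi(Y);X>x]=\int\psi(y)G(x,y)\dif y$ for almost every $x>0$. The left side is right-continuous in $x$. The right side is continuous, since $H_u(x,y)$ is bounded when $x$ is bounded away from zero. This proves~\eqref{eq:G}. Finally, $g=\psi(y)$ gives~\eqref{eq:m}, because $\int_\R H_u\dif x=\beta$.
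\end{proof}

For $x\ge0$ put $M(x,y)=\int_x^\infty G(s,y)\dif s$. This is a version of $f(y)\,\E[(X-x)^+\mid Y=y]$, and by~\eqref{eq:Hk},
\begin{equation}\label{eq:M}
M(x,y)=\int_0^\infty\Big(\beta\,\bPhi(D_u/\sigma_u)+\e^{-u}k_u\Big)f(y\e^u)\dif u .
\end{equation}
Positivity of this kernel controls the conditional law of $X$ given $Y$. The moment relations in part~(iii) below are of the kind used in~\cite{Br,BM20,PY}.

\begin{lemma}\label{lem:cond}
\begin{enumerate}[{\normalfont(i)}]
\item $M(x,y)\le m(y)\e^{-(y/2-\beta)x}$ for all $x\ge0$ and $y>0$.
\item $\E[X\mid Y]\le\beta+3$, and $f(y)\ge y\,m(y)/7$ for $y\ge4\beta$.
\item $\E X=\beta$ and $\E Y\le2/\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in\R$ and $t\ge0$, both $\varphi(s+t)/\varphi(s)$ and $\bPhi(s+t)/\bPhi(s)$ are at most $\e^{-st-t^2/2}$. Since $D_u(0,y)/\sigma_u^2\ge y/2-\beta$, formula~\eqref{eq:M} gives~(i). Since $D_u(\beta,y)\ge0$, it also gives $M(\beta+1,y)\le\e^{-1/2}M(\beta,y)$.

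Now use $M(x,y)\le tf(y)+M(x+t,y)$. The choice $x=\beta$, $t=1$ yields $M(\beta,y)\le3f(y)$. The choice $x=0$, $t=4/y$ yields $(1-\e^{-1})m(y)\le4f(y)/y$ for $y\ge4\beta$. This proves~(ii).

Taking $F=1$ and $F=x$ in~\eqref{eq:bar} gives $\E X=\beta$ and $\mathrm{Var}(X)+\E[XY]=1$. By~\eqref{eq:m}, $\E[XY]=\int y\,m(y)\dif y=\beta\E Y/2$. This proves~(iii).
\end{proof}

By~\eqref{eq:G}, the tails of $\pi$ are governed by the explicit kernel and by $f$. The next two propositions contain what we need about $f$.

\begin{proposition}\label{prop:ends}
There are constants $\kappa_0,\kappa_\infty\in(0,\infty)$, depending on $\beta$, such that
\[
f(y)\sim\kappa_\infty\,y\e^{-\beta y}\quad(y\to\infty),\qquad f(y)\sim\kappa_0\,y^{\alpha-1}\quad(y\to0).
\]
\end{proposition}

\begin{proposition}\label{prop:unif}
For all $\beta>0$ and $0<y\le1$, we have $\prob(Y\le y)\asymp(\beta\wedge1)^2y^\alpha$. For $\beta\le1\le y$, we have $\prob(Y\le y)\asymp(\beta y\wedge1)^2$. Moreover,
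\begin{equation}\label{eq:alphaest}
\alpha\asymp1,\ \ 1-\alpha\asymp\beta,\ \ \beta^\alpha\asymp\beta\quad\text{if }\beta\le1;\qquad
1-\alpha\asymp1,\ \ \beta^\alpha\asymp1\quad\text{if }\beta\ge1 .
\end{equation}
\end{proposition}
We prove them in Section~\ref{sec:dens} and Appendix~\ref{app}, respectively. Section~\ref{sec:proofs} shows that $\kappa_\infty$ here is the constant of Theorem~\ref{th:law}.

\section{Analysis of the density of \texorpdfstring{$Q_2$}{Q2}}\label{sec:dens}
At each end of the half-line we choose a test function for which the right side of~\eqref{eq:bar} vanishes. This gives a differential equation for an average of $G(\cdot,y)$. The equation $f=\cK f$ then transfers the information to $f$.

\subsection{Large values}
\begin{proof}[Proof of Proposition~\ref{prop:ends} for $y\to\infty$]
Let $V(y)=\int_0^\infty\e^{-\beta x}G(x,y)\dif x$. For $F=\e^{-\beta x}\psi(y)$ with $\psi\in C_c^\infty(0,\infty)$, we have $F-\cA F=\e^{-\beta x}\big((y\psi)'-\beta(x+y)\psi\big)$. So~\eqref{eq:bar} shows that $V$ is locally absolutely continuous, with
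\[
V'(y)+\beta V(y)=-\frac\beta y\int_0^\infty x\e^{-\beta x}G(x,y)\dif x .
\]
Let $y\ge8\beta$. By Lemma~\ref{lem:cond}(i), $\int xG\dif x=\int M\dif x\le4m/y$. Hence $(1-4\beta/y)m\le V\le m$, and the derivative of $\log(\e^{\beta y}V(y))$ lies in $[-8\beta/y^2,0]$. It follows that
\begin{equation}\label{eq:masym}
m(y)\sim V(y)\sim\kappa_\infty\e^{-\beta y}\qquad\text{for some }\kappa_\infty\in(0,\infty).
\end{equation}

It remains to show that $f(y)\sim y\,m(y)$. By $f=\cK f$ and~\eqref{eq:M}, the numbers $f(y)$ and $m(y)$ are the integrals of $f(y\e^u)$ against the kernels
\[
\Big(\frac{yu}{\sinh u}+\frac{2\beta}{1+\e^{-u}}\Big)k_u\qquad\text{and}\qquad\e^{-u}k_u+\beta\,\bPhi(D_u/\sigma_u),
\]
both taken at $x=0$. Here $\bPhi(D_u/\sigma_u)\le k_u\sigma_u^2/D_u\le4k_u/y$. So the ratio of the kernels is $(1+o(1))y$, uniformly in $u\le y^{-1/2}$. For $u>y^{-1/2}$ we have $D_u^2/(2\sigma_u^2)\ge(y-\beta)^2u/4\ge y^{3/2}/8$. This range contributes $O(y\e^{-y^{3/2}/8})$ to either integral, which is negligible by~\eqref{eq:masym}.
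\end{proof}

\subsection{Small values}
The function $s\mapsto\int_0^\infty r^{-s}(r-\beta)\e^{\beta r-r^2/2}\dif r$ equals $1$ at $s=0$ and tends to $-\infty$ as $s\uparrow1$. Let $\alpha'\in(0,1)$ be a zero; we will see that $\alpha'=\alpha$. Let $\omega$ be the probability measure on $(0,\infty)$ with density proportional to $r^{-\alpha'}\e^{\beta r-r^2/2}$. Its mean is $\beta$. Put
\[
\chi(x)=\int\e^{-rx}\omega(\mathrm{d}r),\qquad U(y)=\int_0^\infty\chi(x)G(x,y)\dif x,\qquad b=1+\beta .
\]
Integration by parts in $r$ and the log-convexity of $\chi$ give, for $x\ge0$,
\begin{equation}\label{eq:chi}
\chi''+(\beta-x)\chi'=(1-\alpha')\chi,\qquad\chi(0)=1,\qquad\chi'(0)=-\beta,\qquad-\beta\chi\le\chi'\le0 .
\end{equation}
In particular, $\omega$ has variance $1-\alpha'$.

\begin{lemma}\label{lem:small}
There is $U_0\in(0,\infty)$, depending on $\beta$, such that for all $y>0$,
\begin{gather}
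U_0\,y^{\alpha'-1}\e^{-\beta y}\le bU(y)\le U_0\,y^{\alpha'-1},\label{eq:U}\\
f(y)\ge c\,U_0\,y^{\alpha'-1}\e^{-\beta y},\qquad\prob(Y\le y)\le C\,\frac{U_0}{\alpha'}\,y^{\alpha'}(1+y).\label{eq:small}
\end{gather}
\end{lemma}
\begin{proof}
For $F=\chi(x)\psi(y)$, \eqref{eq:chi} gives $F-\cA F=\chi\cdot\big((y\psi)'-(1-\alpha')\psi\big)+y\chi'\psi$, and the right side of~\eqref{eq:bar} vanishes. Therefore
\[
\big(y^{1-\alpha'}U\big)'=y^{1-\alpha'}\int_0^\infty\chi'(x)G(x,y)\dif x .
\]
So the derivative of $\log(y^{1-\alpha'}U)$ lies in $[-\beta,0]$, which proves~\eqref{eq:U}.

The function $\Theta(x)=\int_0^x\chi=\int r^{-1}(1-\e^{-rx})\,\omega(\mathrm{d}r)$ is increasing and concave. By Lemma~\ref{lem:cond}(ii) and Jensen's inequality, $U\le\Theta(\beta+3)f$. We have $\Theta(x)\le x$. Splitting at $r=\beta/2$ and using Chebyshev's inequality, we also have $\Theta(x)\le2/\beta+4x/\beta^2$. Hence $\Theta(\beta+3)\le C/b$, and the first bound in~\eqref{eq:small} follows.

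For the second bound take $F=\eta(x)\psi(y)$, where $\eta(x)=x\e^{-2bx}$ and $\psi\ge0$ is smooth, nonincreasing and eventually zero. Then
\[
F-\cA F\le\big(\eta-\eta''-(\beta-x-y)\eta'\big)\psi\le C(b+y)\e^{-bx}\psi\le C(b+y)\chi\psi .
\]
Thus~\eqref{eq:bar} gives $\E\psi(Y)\le C\int(b+s)U(s)\psi(s)\dif s$. Let $\psi$ decrease to the indicator of $[0,y]$ and use~\eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ends} for $y\to0$]
Let $h(t)=\e^{-t}f(\e^{-t})$. By Proposition~\ref{prop:volterra} and the case $y\to\infty$, this function is continuous and bounded on $\R$. The equation $f=\cK f$ becomes
\[
h(t)=\int_0^\infty2\e^{-u}H_u(0,\e^{-t})\,h(t-u)\dif u .
\]
Put $p(u)=2\e^{-u}H_u(0,0)$. For $0\le y\le1$ we have $H_u(0,y)\le C_\beta/\sigma_u$ and $|\partial_yH_u(0,y)|\le C_\beta(1+u)/\sigma_u$. Therefore
\begin{equation}\label{eq:renewal}
h(t)=\int_0^tp(u)h(t-u)\dif u+\Delta(t),\qquad t\ge0,
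\end{equation}
where $\Delta$ is continuous and $|\Delta(t)|\le C_\beta\e^{-t}$. Write $\hat g(s)=\int_0^\infty\e^{st}g(t)\dif t$. The substitution $v=\beta\sqrt{\tanh(u/2)}$ turns $p(u)\dif u$ into $2\varphi(v)\dif v$, so
\[
\hat p(s)=\int_{-\beta}^\beta\Big(\frac{\beta^2+v^2}{\beta^2-v^2}\Big)^s\varphi(v)\dif v,\qquad s<1 .
\]
By~\eqref{eq:small}, $\hat h(s)=\E[Y^{-s};Y<1]$ is finite for $s<\alpha'$ and tends to infinity as $s\uparrow\alpha'$. On the other hand, $\hat h(s)(1-\hat p(s))=\hat\Delta(s)$ stays bounded. Hence $\hat p(\alpha')=1$, that is, $\alpha'=\alpha$.

Multiply~\eqref{eq:renewal} by $\e^{\alpha t}$. The result is a renewal equation for the probability density $\e^{\alpha u}p(u)$, which has finite mean. Its forcing term is directly Riemann integrable. The key renewal theorem \cite[Section XI.1]{Fe} gives
\[
\e^{\alpha t}h(t)\to\kappa_0:=\hat\Delta(\alpha)/\hat p\,'(\alpha).
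\]
By~\eqref{eq:small}, $\kappa_0>0$.
\end{proof}

\begin{remark}
The positive function $\Theta$ solves $\Theta''+(\beta-x)\Theta'=-\alpha\Theta$ with $\Theta(0)=0$. Thus $\alpha$ is the principal eigenvalue of the Ornstein--Uhlenbeck process with mean $\beta$, killed at zero.
\end{remark}

\section{Analysis of the kernel}\label{sec:ker}
We now evaluate $G(x,y)$ in the two regimes of Theorem~\ref{th:joint}.

\subsection{Bounded values of \texorpdfstring{$xy$}{xy}}
Let $w=x-\beta\ge2$, and put $r=w\e^{-u}\in(0,w)$ and $\delta=\beta\e^{-u}+yu$. Then $D_u=w+\delta$, and
\begin{equation}\label{eq:Hexact}
H_u(x,y)=\frac{\varphi(w)}{\sigma_u}\Big(\beta+\frac{r+\e^{-u}\delta}{\sigma_u^2}\Big)\exp\Big(-\frac{r^2+2\beta r+2wyu+\delta^2}{2\sigma_u^2}\Big).
\end{equation}
In the variable $r$, with $u=\log(w/r)$, formula~\eqref{eq:G} gives
\begin{equation}\label{eq:Tr}
T(x,y)=\frac1w\,\E\int_0^wH_u(x,Yr/w)\,\ind{Yr>wy}\dif r .
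\end{equation}

\begin{lemma}\label{lem:H}
For $w\ge2$ and $y\ge0$,
\[
H_u(x,y)\le C\varphi(w)(\beta+r)\,\e^{-\beta r-r^2/4}\,\e^{-wy(u\vee\frac12)} .
\]
If in addition $r\le1/(1+\beta)$ and $wyu\le1$, then $H_u(x,y)\ge c\,\varphi(w)(\beta+r)$.
\end{lemma}
\begin{proof}
As $\e^{-u}\le r$, the factor before the exponential in~\eqref{eq:Hexact} is at most $\varphi(w)(\beta+r)(1+\delta)\sigma_u^{-3}$, and $\sigma_u^{-2}\le1+r^2/\sigma_u^2$. Hence $(1+\delta)\sigma_u^{-3}\le C\exp(\delta^2/2+r^2/(4\sigma_u^2))$. Together with $u/\sigma_u^2\ge u\vee\frac12$, this gives the upper bound. Under the additional conditions, $\sigma_u^2\ge3/4$ and $\delta\le1$. The exponent in~\eqref{eq:Hexact} is then bounded, and the lower bound follows.
\end{proof}

\begin{lemma}\label{lem:G1}
For every $A<\infty$, as $w\to\infty$, uniformly in $0<a\le A$,
\[
G(x,a/w)\sim\varphi(w)\,w^{-a}a^{\alpha-1}\Lambda(a).
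\]
\end{lemma}
\begin{proof}
With $y=a/w$ we have $y\e^u=a/r$ and $\e^{-wyu}=(r/w)^a$. Thus
\[
\frac{G(x,a/w)}{\varphi(w)w^{-a}a^{\alpha-1}}=\int_0^w\frac{H_u(x,a/w)}{\varphi(w)w^{-a}}\,\ell(a/r)\,r^{-\alpha}\dif r ,
\]
where $\ell$ is bounded by Proposition~\ref{prop:ends}. For fixed $r$ we have $\sigma_u^2=1-r^2/w^2$ and $\delta=O(w^{-1}\log w)$. So, by~\eqref{eq:Hexact}, the fraction in the integrand tends to $(\beta+r)r^a\e^{-\beta r-r^2/2}$, uniformly in $a\le A$. By Lemma~\ref{lem:H}, it is at most $C(\beta+r)(1+r)^A\e^{-r^2/4}$. Dominated convergence shows that the integral tends to $\Lambda(a)$ uniformly, and $\Lambda$ is bounded away from zero on $[0,A]$.
\end{proof}

\subsection{Large values of \texorpdfstring{$(1+x)y$}{(1+x)y}}
In this subsection $u$, $z$ and $I$ are as in~\eqref{eq:saddle}, and $G(0,y):=f(y)$. By~\eqref{eq:saddle}, $(1+x)y\le(1+\beta)z+z^2$. So $z\to\infty$ in the present regime.

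\begin{lemma}\label{lem:G2}
As $z\to\infty$, uniformly over $x\ge0$ and $y>0$,
\[
G(x,y)\sim\frac{\kappa_\infty z}{\sqrt{2-\e^{-2u}}}\,\e^{-I(x,y)} .
\]
\end{lemma}
\begin{proof}
The case $x=0$ is Proposition~\ref{prop:ends}. Let $x>0$ and $z\ge1+\beta$. Call the integration variable $v$, and put
\[
z_v=y\e^v,\qquad J(v)=\beta z_v+\frac{D_v^2}{2\sigma_v^2},\qquad\tilde f(s)=\e^{\beta s}f(s).
\]
Then $G=(2\pi)^{-1/2}\int_0^\infty\tilde f(z_v)\,R_v\sigma_v^{-1}\e^{-J(v)}\dif v$. We change variables to
\[
\theta(v)=\sigma_v(z_v+\beta-R_v)=\frac{\xi(v)-x}{\sqrt{\e^{2v}-1}},\qquad\text{where }\xi(v)=\beta(1-\e^{-v})+y(\e^{2v}-1-v).
\]
Since $\xi(u)=x$, the sign of $\theta$ is that of $v-u$, and $J(u)=I(x,y)$. Using $D_v'=\e^{-v}(z_v-\beta)$ and $(\sigma_v^2)'=2\e^{-2v}$, we compute
\[
J'=\frac{R_v\theta}{\sigma_v},\qquad\theta'=\frac{R_v+\sigma_v^2(z_v-\beta)}{\sigma_v}.
\]
Put $q=R_v/(R_v+\sigma_v^2(z_v-\beta))$. For $v\le u$ we have $R_v\ge z_v+\beta$. For $v\ge u$ we have $R_v\ge\beta/2$ and $0\le\sigma_v^2(z_v-\beta)\le R_v+\theta$. Therefore
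\begin{equation}\label{eq:q}
\frac12\le q\le1+\frac\beta{z_v}\quad(\theta\le0),\qquad\frac1{2+2\theta/\beta}\le q\le1\quad(\theta\ge0).
\end{equation}
In particular, $\theta$ is an increasing bijection from $(0,\infty)$ to $\R$. Regarding $v$ and $q$ as functions of $\theta$, we obtain
\begin{equation}\label{eq:Gtheta}
\frac{\e^{I}G}{z}=\frac1{\sqrt{2\pi}}\int_\R\frac{\tilde f(z_v)}{z}\,q(\theta)\exp\Big(-\int_0^\theta s\,q(s)\dif s\Big)\dif\theta .
\end{equation}

Since $\xi'(v)\ge y\e^{2v}$,
\begin{equation}\label{eq:sinh}
|\theta|\ge\frac{y\,|\e^{2v}-\e^{2u}|}{2\e^v}=z\sinh|v-u| .
\end{equation}
Hence both $z_v/z$ and $z/z_v$ are at most $1+2|\theta|/z$. Also $\tilde f(s)\le C_\beta(s+1/s)$. Together with~\eqref{eq:q}, these bounds dominate the integrand in~\eqref{eq:Gtheta} by $C_\beta(1+|\theta|)^2\e^{-|\theta|/C_\beta}$.

Now let $z\to\infty$ with $\theta$ in a bounded set. By~\eqref{eq:sinh}, $v-u\to0$, so $\tilde f(z_v)/z\to\kappa_\infty$. Substituting $z_v=R_v-\beta+\theta/\sigma_v$ in the definition of $q$ gives
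\[
\frac1q=1+\sigma_v^2+\frac{\sigma_v}{R_v}(\theta-2\beta\sigma_v).
\]
Here $\sigma_v/R_v\to0$. Indeed, if $\sigma_v\le z^{-1/2}$ we use $R_v\ge\beta/2$, and otherwise $R_v\ge z_v-|\theta|\sqrt z\to\infty$. Thus $1/q-(1+\sigma_u^2)\to0$. Along any sequence for which $\sigma_u^2$ converges, dominated convergence shows that~\eqref{eq:Gtheta} is asymptotic to $\kappa_\infty(1+\sigma_u^2)^{-1/2}$. Since $\sigma_u^2\in[0,1]$, the convergence is uniform.
\end{proof}

\section{Analysis of cycle maxima}\label{sec:cyc}
Let $\tau_X(x)$ and $\tau_Y(y)$ be the hitting times of $x$ by $X(\cdot)$ and of $y$ by $Y(\cdot)$. Fix $B=\beta+4/\beta\ge4$. A \emph{cycle} starts at $(0,2B)$, runs until $\tau_Y(B)$, and ends at the next time $\Xi$ at which $Y=2B$. We write $\prob_*$ and $\E_*$ for its law and expectation.

We use the following facts from \cite[Lemma 3.1, Proposition 3.2 and Theorem 3.3]{BM19}. From any initial state, the path consists of an almost surely finite initial piece followed by i.i.d.\ cycles. The mean $\mu=\E_*\Xi$ is finite, and for $g\ge0$,
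\begin{equation}\label{eq:cycle}
\mu\,\E g(X,Y)=\E_*\int_0^\Xi g(X(t),Y(t))\dif t .
\end{equation}
As observed there, $X(t)=0$ whenever $Y(t)$ reaches a level from below. Let $X^*$ and $Y^*$ be the maxima of the two coordinates over a cycle.

\begin{proposition}\label{prop:cyc}
As $x,y\to\infty$:
\begin{enumerate}[{\normalfont(i)}]
\item $\prob_*(Y^*\ge y)\sim\mu\beta^2\,\prob(Y>y)$;
\item $\prob_*(X^*\ge x)\sim\mu x^2\,\prob(X>x)$;
\item if $y=O(x^2)$, then $\prob_*(X^*\ge x,\,Y^*\ge y)=o\big(\prob_*(X^*\ge x)+\prob_*(Y^*\ge y)\big)$.
\end{enumerate}
\end{proposition}

We first give one estimate for each half of the cycle.

\begin{lemma}\label{lem:hit}
For $y\ge B$ and $t\ge0$,
\begin{equation}\label{eq:lyap}
\E_{(0,y)}\big[\e^{\beta Y(t)/4};\,t<\tau_Y(B)\big]\le2\,\e^{\beta y/4-\beta^2t/8}.
\end{equation}
In particular, $\E_{(0,y)}\tau_Y(B)\le C_\beta y$. Moreover, as $x\to\infty$,
\[
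\varepsilon(x):=\sup_{x'\le x/2,\ y\le B}\prob_{(x',y)}\big(\tau_X(x)<\tau_Y(2B)\big)\to0 .
\]
\end{lemma}
\begin{proof}
The function $F=\e^{\beta y/4}(1+\e^{-\beta x/2})$ satisfies $F_x+F_y=0$ at $x=0$. Since $2x\e^{-\beta x/2}\le\frac4\beta(1-\e^{-\beta x/2})$, for $y\ge B$ we have
\[
\cA F=\frac\beta4\e^{\beta y/4}\Big((2x-\beta)\e^{-\beta x/2}-y(1-\e^{-\beta x/2})\Big)\le-\frac{\beta^2}4\e^{\beta y/4}\le-\frac{\beta^2}8F .
\]
So $\e^{\beta^2t/8}F(X(t),Y(t))$ is a supermartingale until $\tau_Y(B)$, which gives~\eqref{eq:lyap}.

Next let $S(v)=\int_{-2B}^v\e^{(s-\beta)^2/2}\dif s$. The process $X-Y$ has no reflection term, and its drift $\beta-X$ is at most $\beta-(X-Y)$. Hence $S(X-Y)$ is a nonnegative supermartingale until $\tau_Y(2B)$. It follows that $\varepsilon(x)\le S(x/2)/S(x-2B)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyc}]
(i) We factor the tail into a hitting probability and an occupation time, as is done in~\cite{PY} for the stable model. For $y>2B$, the strong Markov property and~\eqref{eq:cycle} give
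\[
\mu\,\prob(Y>y)=\prob_*(Y^*\ge y)\int_0^\infty\prob_{(0,y)}\big(Y(t)>y,\ t<\tau_Y(B)\big)\dif t .
\]
By~\eqref{eq:lyap}, the integrand is at most $2\e^{-\beta^2t/8}$. Fix $t$, start at $(0,y)$, and let $y\to\infty$. On $[0,t]$ we have $Y\ge y\e^{-t}>B$. Looking back to the last zero of $X$, we get
\[
\sup_{s\le t}X(s)\le\sup_{s'\le s\le t}\Big(\sqrt2\,|W(s)-W(s')|-(y\e^{-t}-\beta)(s-s')\Big)\to0 .
\]
Hence $Y(t)-y=X(t)+\int_0^tX(s)\dif s+\sqrt2W(t)-\beta t\to\sqrt2W(t)-\beta t$. So the integral tends to $\int_0^\infty\prob(\sqrt2W(t)>\beta t)\dif t=\beta^{-2}$.

\medskip\noindent
(ii) Call a time a \emph{passage} if it is the first visit to $x$ within an excursion of $X$ from zero. Let $n$ and $n'$ be the numbers of passages in the cycle at which $Y\le1$ and $Y>1$, respectively. Each of the corresponding excursions is completed within the cycle.

We first bound $\E_*n'$. Start at $(x,y)$ with $x\ge\beta+6$ and $y>1$, and put $t_0=(x+y)^{-2}$. With probability at least $c$, we have $\sqrt2|W|\le4\sqrt{t_0}$ on $[0,t_0]$ and $-\sqrt2W\ge3\sqrt{t_0}$ on $[t_0/2,t_0]$. While $|X-x|\le1$, the drift of $X$ is at most $2(x+y)$ in absolute value. So on this event $|X-x|\le6\sqrt{t_0}<1$ up to time $t_0$, and throughout $[t_0/2,t_0]$ we have $X>x$ and $Y\ge y/2$. By~\eqref{eq:cycle} and the strong Markov property at the passages,
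\[
\E_*n'\le C\mu\,\E\big[(x+2Y)^2;\,X>x,\ Y>\tfrac12\big].
\]
Lemma~\ref{lem:H} gives $G(x,y)\le C_\beta\varphi(w)\e^{-wy/2}/y$, with $w=x-\beta$. Therefore $\E_*n'=O(w^2\e^{-w/4}\varphi(w))$. Integrating Lemma~\ref{lem:G1} over $a\le1$ shows that $\prob(X>x)\ge\varphi(w)/(C_\beta w^2)$ for large $w$. So $\E_*n'=o(\prob(X>x))$.

Consider an Ornstein--Uhlenbeck process with generator $\partial_x^2+(\gamma-x)\partial_x$, started at $x$. The expected time that it spends above $x$ before hitting zero is
\[
g_\gamma(x)=\int_0^x\e^{(s-\gamma)^2/2}\dif s\int_x^\infty\e^{-(s-\gamma)^2/2}\dif s\sim x^{-2}.
\]
From a passage until its next zero, $X$ lies below such a process with $\gamma=\beta$. If $Y\le1$ at the passage, it also lies above such a process with $\gamma=\beta-1$. By~\eqref{eq:cycle},
\[
g_{\beta-1}(x)\,\E_*n\le\mu\,\prob(X>x)\le g_\beta(x)\,(\E_*n+\E_*n').
\]
Hence $\E_*n\sim\mu x^2\prob(X>x)$.

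Finally, after a passage with $Y\le1<B$, the cycle ends as soon as $Y$ reaches $2B$. Applying Lemma~\ref{lem:hit} at the next zero of $X$, we see that such a passage is the last of its cycle with conditional probability at least $1-\varepsilon(x)$. Thus
\[
(1-\varepsilon(x))\,\E_*n\le\prob_*(X^*\ge x)\le\E_*n+\E_*n' ,
\]
which proves~(ii).

\medskip\noindent
(iii) A level $y>2B$ can be reached only before $\tau_Y(B)$, and a passage counted by $n$ can occur only after $\tau_Y(B)$. So
\[
\prob_*(X^*\ge x,\,Y^*\ge y)\le\E_*n'+\prob_*(Y^*\ge y)\Big(\prob_{(0,y)}\big(X(\tau_Y(B))>x/2\big)+\varepsilon(x)\Big).
\]
The function $x^4$ produces no reflection term, and $\cA x^4\le C_\beta$. By It\^o's formula, Fatou's lemma and Lemma~\ref{lem:hit}, $\E_{(0,y)}X(\tau_Y(B))^4\le C_\beta y$. The bracket is therefore $O(y/x^4)+\varepsilon(x)$, which tends to zero.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

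\begin{proof}[Proof of Theorem~\ref{th:law}]
Formula~\eqref{eq:G} and the claim about $\ell$ follow from Propositions~\ref{prop:volterra} and~\ref{prop:ends}. Since $f=\cK f$, there is a Markov chain $(Z_n)$ that moves from $y$ to $y\e^u$, where $u$ has density $2H_u(0,y)f(y\e^u)/f(y)$. For this chain,
\[
\cK^nf_0(y)=f(y)\,\E_y\big[(f_0/f)(Z_n)\big].
\]
The chain is increasing, and the probability of a step with $u\ge1$ is bounded below on compact subsets of $(0,\infty)$. So $Z_n\to\infty$ almost surely. By Proposition~\ref{prop:ends}, $f_0/f$ is bounded and tends to $1/\kappa_\infty$ at infinity. Hence $\cK^nf_0\to f/\kappa_\infty$ pointwise. Since $\cK^nf_0\le C_\beta f$, the convergence also holds in $L^1$, and this identifies $\kappa_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:joint}]
(i) Write the claimed equivalent as $\tilde T=P\e^{-I}$, and let $\tilde G$ be the equivalent in Lemma~\ref{lem:G2}. Since $I=J(u)$ and $J'(u)=0$,
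\[
y\,\partial_yI=\beta z+yuD_u/\sigma_u^2=z(\beta+zu).
\]
The final expression is also correct at $x=0$, where $I=\beta y$. It follows that $\tilde T\,\partial_yI=\tilde G$. Differentiating~\eqref{eq:saddle} gives
\[
0\le-y\,\partial_yu=\frac{y(\e^{2u}-1-u)}{\beta\e^{-u}+y(2\e^{2u}-1)}\le u\wedge\frac12 .
\]
Hence $|y\,\partial_y\log P|\le C$, and $-\partial_y\tilde T=\tilde G\cdot(1+O(1/z))$. For $y'\ge y$ we have $(1+x)y'\ge(1+x)y$. So Lemma~\ref{lem:G2} gives $G(x,y')\sim-\partial_y\tilde T(x,y')$, uniformly in $y'\ge y$. Integrate over $y'$, noting that $\tilde T(x,y')\le C_\beta y'\e^{-\beta y'}\to0$.

\medskip\noindent
(ii) Put $w=x-\beta$ and $a=wy\le A$. By~\eqref{eq:Tr} and Lemma~\ref{lem:H}, $T(x,(A+1)/w)=O(\varphi(w)w^{-A-2})$. Lemma~\ref{lem:G1} then gives
\[
T(x,y)=\frac{\varphi(w)}w\Big((1+o(1))\int_a^{A+1}\Lambda(s)\,s^{\alpha-1}w^{-s}\dif s+O(w^{-A-1})\Big).
\]
The measure $s^{\alpha-1}w^{-s}\dif s$ on $(a,\infty)$ has mass $(\log w)^{-\alpha}\Gamma(\alpha,a\log w)$, which is at least of order $w^{-A}/\log w$. For each $\eta>0$, at most a fraction $w^{-\eta}$ of this mass lies beyond $a+\eta$. As $\Lambda$ is continuous and positive, we conclude that, uniformly in $a\le A$,
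\[
T(x,y)\sim\bPhi(w)\,\Lambda(a)\,(\log w)^{-\alpha}\,\Gamma(\alpha,a\log w).
\]
Both $a-xy$ and $a\log w-xy\log x$ tend to zero uniformly, and $\log\Gamma(\alpha,\cdot)$ is uniformly continuous on $[0,\infty)$. This gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
Part~(i) consists of the cases $y=0$ and $x=0$ of Theorem~\ref{th:joint}. For part~(ii), put $w=x-\beta$ and distinguish three cases.

\medskip\noindent
\emph{Case 1: $w\ge2$.} We have $\log w\le\log(\e+x)\le C\log(\e+\beta)\log w$, and $(\log(\e+\beta))^\alpha\le C$ by~\eqref{eq:alphaest}. So it suffices to prove that
\[
\prob(X>x)\asymp(\beta\wedge1)^2\,\frac{\varphi(w)}{w\,(\log w)^\alpha}.
\]
For the lower bound, restrict~\eqref{eq:Tr} to $r\le1/(1+\beta)$ and $Y\le1/(1+\log w)$. There $Yr\log(w/r)\le1$, so the lower bound of Lemma~\ref{lem:H} applies. Since $\int_0^{1/(1+\beta)}(\beta+r)\dif r\ge\frac12$, Proposition~\ref{prop:unif} gives the claim.

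For the upper bound, \eqref{eq:Tr} and Lemma~\ref{lem:H} give
\begin{equation}\label{eq:up}
\prob(X>x)\le C\,\frac{\varphi(w)}w\int_0^w(\beta+r)\e^{-\beta r-r^2/4}\,\E\e^{-t(r)Y}\dif r ,
\end{equation}
where $t(r)=r\big(\log(w/r)\vee\frac12\big)\ge\frac12(r\wedge1)\log w$. By Proposition~\ref{prop:unif},
\[
\E\e^{-tY}\le C(\beta\wedge1)^2t^{-\alpha}+C\,\ind{\beta\le1}\,(1\wedge\beta^2t^{-2}).
\]
The first term contributes to the integral in~\eqref{eq:up} at most
\[
C\,\frac{(\beta\wedge1)^2}{(\log w)^\alpha}\Big(1+\beta\int_0^1r^{-\alpha}\e^{-\beta r}\dif r\Big).
\]
The bracket is at most $1+\min\{\beta/(1-\alpha),\,\beta^\alpha\Gamma(1-\alpha)\}$, which is bounded by~\eqref{eq:alphaest}. The second term contributes at most $C\beta^2/(\log w)^2$ from $r\ge1$. From $r\le1$ it contributes at most a constant times
\[
\beta\int_0^\infty\Big(1\wedge\frac{\beta^2}{(r\log w)^2}\Big)\dif r+\beta^2\int_0^1\frac{\mathrm{d}r}{r\log^2(w/r)}=\frac{3\beta^2}{\log w}.
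\]
Since $\alpha<1$, the upper bound follows.

\medskip\noindent
\emph{Case 2: $w<2$ and $\beta\ge1$.} By Case~1, $\prob(X>x)\ge\prob(X>\beta+2)\ge c$. The right side of the claim is also of order one, by~\eqref{eq:alphaest}.

\medskip\noindent
\emph{Case 3: $w<2$ and $\beta<1$.} Now $x<3$, and the claim is that $\prob(X>x)\asymp(1\wedge\beta/x)^2$. For $x^2\le u\le2x^2$ and $y\le4/x$, we have $\sigma_u\asymp x$, $|D_u|\le Cx$ and $R_u\ge c/x$. Thus $H_u(x,y)\ge c/x^2$, and
\[
\prob(X>x)=\E\int_0^\infty\e^{-u}H_u(x,Y\e^{-u})\dif u\ge c\,\prob(Y\le4/x)\ge c\,(1\wedge\beta/x)^2 .
\]
Conversely, Lemma~\ref{lem:cond}(i), \eqref{eq:m} and Proposition~\ref{prop:unif} give
\begin{align*}
\frac x2\,\prob(X>x)&\le\int_0^\infty M(x/2,y)\dif y\le C\int_0^\infty m(y)\e^{-xy/4}\dif y\le C\beta\,\E\Big[1\wedge\frac4{xY}\Big]\\
&=C\beta\int_0^1\prob\Big(Y<\frac4{xs}\Big)\dif s\le C\beta\int_0^\infty\Big(1\wedge\frac{\beta}{xs}\Big)^2\dif s\le\frac{C\beta^2}x .
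\end{align*}
Together with $\prob(X>x)\le1$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Let $p_1(x)=\prob_*(X^*\ge x)$ and $p_2(y)=\prob_*(Y^*\ge y)$. By Theorem~\ref{th:tail}(i) and Proposition~\ref{prop:cyc},
\begin{equation}\label{eq:p}
p_1(x)\sim\mu A_1\,x(\log x)^{-\alpha}\varphi(x-\beta),\qquad p_2(y)\sim\mu\beta\kappa_\infty\,y\e^{-\beta y}.
\end{equation}

\noindent
(i) Fix $s_1,s_2\in\R$ and set
\[
x_t=\beta+a_t+\frac1{a_t}\Big(s_1+\log\frac{A_1a_t}{\sqrt{2\pi}(\log a_t)^\alpha}\Big),\qquad
y_t=\frac{s_2+\log(\kappa_\infty t\log t)}\beta .
\]
By~\eqref{eq:p}, $tp_1(x_t)/\mu\to\e^{-s_1}$ and $tp_2(y_t)/\mu\to\e^{-s_2}$. Since $y_t=O(x_t^2)$, Proposition~\ref{prop:cyc}(iii) gives
\[
\frac t\mu\,\prob_*(X^*\ge x_t\text{ or }Y^*\ge y_t)\to\e^{-s_1}+\e^{-s_2}.
\]
Fix $\eta\in(0,1)$. With probability tending to one, $[0,t]$ contains the first $\lfloor(1-\eta)t/\mu\rfloor$ cycles, and is covered by the initial piece and the first $\lceil(1+\eta)t/\mu\rceil$ cycles. The path is bounded on the initial piece. Using independence of the cycles and letting $\eta\downarrow0$, we obtain
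\[
\prob\Big(\sup_{s\le t}X(s)<x_t,\ \sup_{s\le t}Y(s)<y_t\Big)\to\exp(-\e^{-s_1}-\e^{-s_2}).
\]

\noindent
(ii) Almost surely, the $n$th cycle lies in $[\mu n/2,2\mu n]$ for all large $n$. By monotonicity, for any $\gamma>0$, the series $\sum_np_i(\psi(\gamma n))$ converges if and only if $\int^\infty p_i(\psi(t))\dif t$ does. By~\eqref{eq:p}, this is the condition in the theorem. In the convergent case apply the first Borel--Cantelli lemma with $\gamma=\mu/2$. In the divergent case apply the second, with $\gamma=2\mu$, to the independent cycle maxima. The last assertion follows by taking for $\psi$ constant multiples of $\sqrt{\log t}$ and of $\log t$.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:unif}}\label{app}
Write~\eqref{eq:alpha} as $2\beta\int_0^1\rho(v)^\alpha\varphi(\beta v)\dif v=1$, with $\rho(v)=(1+v^2)/(1-v^2)$. The bounds $\frac1{2(1-v)}\le\rho(v)\le\frac1{1-v}$ give
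\[
\beta\varphi(\beta)\le1-\alpha\le\beta .
\]
The bound $\rho(v)^\alpha\ge1+2\alpha v^2$ gives $\alpha\le C\beta^2\bPhi(\beta)$ for $\beta\ge1$. Since $\alpha(\cdot)$ is continuous with values in $(0,1)$, these inequalities imply~\eqref{eq:alphaest}.

We now apply Lemma~\ref{lem:small}, with $\alpha'=\alpha$, and determine the order of $U_0$. By Lemma~\ref{lem:cond}(iii),
\begin{equation}\label{eq:median}
\prob(Y\le4/\beta)\ge1/2 .
\end{equation}

Suppose that $\beta\ge1$. Integrating the first bound in~\eqref{eq:small} over $(0,y/\beta)$, and using $\beta^\alpha\asymp1$ and the second bound, we get $\prob(Y\le y)\asymp(U_0/\alpha)y^\alpha$ for $y\le4$. At $y=4$, \eqref{eq:median} shows that $U_0/\alpha\asymp1$. This proves the proposition for $\beta\ge1$.

Suppose that $\beta\le1$. Then~\eqref{eq:median} and the second bound in~\eqref{eq:small} give $U_0\ge c\beta^2$. Conversely, $U\le m$ and~\eqref{eq:U} give
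\[
\beta=\E X=\int_0^\infty m(y)\dif y\ge\tfrac12U_0\,\Gamma(\alpha)\beta^{-\alpha}.
\]
So $U_0\le C\beta^{1+\alpha}\le C\beta^2$. With $U_0\asymp\beta^2$, the bounds~\eqref{eq:small} yield the upper estimates for all $y$, and the lower estimates for $y\le8$. For $4\le y\le8/\beta$, Lemma~\ref{lem:cond}(ii), \eqref{eq:U} and~\eqref{eq:alphaest} give
\[
f(y)\ge yU(y)/7\ge c\beta^2y^\alpha\ge c\beta^2y .
\]
Integration gives the lower estimate for $8\le y\le8/\beta$, and monotonicity extends it to larger $y$.\qed

\end{document}
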